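\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\pol}{\mathcal{P}}
\newcommand{\Vis}{\mathrm{Vis}}
\newcommand{\mws}{\mu_{\mathrm{WS}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\DeclareMathOperator*{\avg}{avg}
\title{The Complexity of Maximum Witness Set in Polygons with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{witness set} of a polygon is a set of points no two of which can be seen from a common point. It certifies that the polygon needs many guards. Jana, Pal and Roy recently showed that a maximum witness set of a simple polygon can be found in polynomial time. For polygons with holes, even $\mathsf{NP}$-hardness was open.

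We determine the complexity of the problem for every number of holes. For a polygon with $n$ vertices and $h$ holes, we compute the maximum size of a witness set in $n^{O(h\log n)}$ time, up to a factor polynomial in the input length. Under the Exponential Time Hypothesis, this exponent is optimal up to an absolute constant for every fixed $h\ge1$. In particular, a single hole rules out polynomial time. When the number of holes is unrestricted, the problem is $\ER$-complete, and hence exactly as hard as the \textsc{Art Gallery} problem.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the \textsc{Art Gallery} problem one looks for the fewest points that together see a polygon $\pol$. Here $p$ \emph{sees} $q$ if $[p,q]\subseteq\pol$, and the points seen by $p$ form its \emph{visibility region} $\Vis(p)$. The simplest way to prove that $K$ guards are necessary is to exhibit $K$ points with pairwise disjoint visibility regions, since each of them needs its own guard. Such points form a \emph{witness set}. We write $\mws(\pol)$ for the largest size of a witness set and study the following problem.

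\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{Maximum Witness Set}\\
\textbf{Input:} A polygon $\pol$ with $n$ vertices, $h$ holes and rational coordinates, encoded in $N$ bits.\\
\textbf{Output:} The number $\mws(\pol)$.
\end{minipage}}
\medskip

\noindent In the decision version, \textsc{Witness Set}, we are also given $K$ and ask whether $\mws(\pol)\ge K$.

\subsection{Motivation and Related Work}

Abrahamsen, Adamaszek and Miltzow~\cite{AAM} proved that the \textsc{Art Gallery} problem is $\ER$-complete, already for simple polygons. Work on witness sets has been driven by the hope that packing visibility regions is easier than covering with them.

Amit, Mitchell and Packer~\cite{AMP} used witness sets to evaluate guarding heuristics. Exact algorithms were later found for monotone mountains~\cite{DFMPS}, monotone polygons~\cite{Das} and weak visibility polygons~\cite{DMR}. Jana, Pal, Roy and Roy~\cite{JPRR} placed \textsc{Witness Set} for simple polygons in $\mathsf{NP}\cap\mathsf{XP}$. The work closest to ours is that of Jana, Pal and Roy~\cite{JPR}. They find a maximum witness set in $O(\rho^4n^6\log n)$ time on a real RAM, for a simple polygon with $\rho$ reflex vertices and no three collinear vertices.

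Much less was known when there are holes. The variant in which the witnesses must be taken from a given finite set is $\mathsf{NP}$-complete~\cite{JPRR}. For the unrestricted problem, the authors of~\cite{JPRR} point out that $\mathsf{NP}$-hardness had been asserted without proof, and they list it as open. For the related problem of finding pairwise invisible points, Meijer, Miltzow, Ockenfels and Stojakovi\'c~\cite{MMOS} proved $\ER$-completeness in polygons with holes. Their proof needs the convention that vertices block sight, because under the usual convention every solution can be perturbed. Witness sets can be perturbed in the same way, and we keep the usual convention.

The question behind this line of work is the following.
\begin{quote}
\emph{Is packing visibility regions really easier than covering with them, and where does its tractability end?}
\end{quote}

\subsection{Our Results and Method}

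The answer is governed by the number of holes.

\begin{theorem}\label{thm:alg}
For a polygon with $n$ vertices and $h$ holes, encoded in $N$ bits, $\mws(\pol)$ can be computed in $n^{O(h\log n)}N^{O(1)}$ time.
\end{theorem}

For $h=0$ this recovers the polynomial-time solvability proved in~\cite{JPR}. Our exponent is larger, but the bound holds in the bit model and without general position. One might expect the factor $\log n$ to be removable, so that every fixed number of holes could be handled in polynomial time. The Exponential Time Hypothesis (ETH) excludes this.

\begin{theorem}\label{thm:eth}
Assume ETH. There is a constant $c>0$ such that, for every fixed $h\ge1$, no algorithm solves \textsc{Witness Set} on polygons with at most $h$ holes in $n^{ch\log n}N^{O(1)}$ time.
\end{theorem}

Thus, under ETH, the problem with one hole is neither in $\mathsf P$ nor $\mathsf{NP}$-hard. Without a bound on $h$, packing is as hard as covering.

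\begin{theorem}\label{thm:er}
\textsc{Witness Set} is $\ER$-complete for polygons with holes. In particular it is $\mathsf{NP}$-hard, and it is not in $\mathsf{NP}$ unless $\mathsf{NP}=\ER$.
\end{theorem}

\noindent\emph{Tiles and strict inequalities.}
We cut the polygon into the visibility regions of the witnesses and unseen triangles. Neighbouring pieces interact through one strict inequality each, and the adjacency graph has $h$ independent cycles. Its pendant trees are handled by the idea of~\cite{JPR}: keep only the extremal cap of each kind, and search the cells of a line arrangement.

\medskip\noindent\emph{Going around a hole.}
A cycle has no leaf from which to start, so a whole function has to be carried along it. We bound the complexity of this function by a doubling argument. The argument is Gusfield's for parametric shortest paths~\cite{Gus}, in the form used for time-dependent shortest paths in~\cite{FHS}.

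\medskip\noindent\emph{Computing with lit intervals.}
Both lower bounds use one construction. Witnesses hidden in the ceiling of a corridor see consecutive intervals of its floor, and so they push a real number along the corridor. Turns apply M\"obius maps to this number, as do the gadgets of~\cite{AAM}, and junctions copy and average numbers.

\medskip\noindent\emph{Reading digits.}
With one hole, a single number travels around the hole and encodes $\Theta(\log n)$ digits of $\Theta(\log n)$ bits each. The discrete choices of the witnesses form a path in a grid, and the cycle closes only if this path spells out the digits consistently. The recursive doubling behind the grid follows the lower bounds for parametric shortest paths of Carstensen~\cite{Car} and of Mulmuley and Shah~\cite{MS}. The use of quadratic costs to stay planar is due to Gajjar and Radhakrishnan~\cite{GR}.

\paragraph*{Organization.}
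Section~\ref{sec:prelim} collects definitions and known facts. Sections~\ref{sec:tiles} and~\ref{sec:dp} prove Theorem~\ref{thm:alg}. Section~\ref{sec:net} contains the geometric construction, from which Sections~\ref{sec:eth} and~\ref{sec:er} derive Theorems~\ref{thm:eth} and~\ref{thm:er}.

\section{Preliminaries}\label{sec:prelim}

A \emph{polygon with $h$ holes} is a compact connected region bounded by $h+1$ disjoint simple closed polygonal curves. We assume that no vertex has angle $\pi$, and we direct every edge so that $\pol$ lies on its left. The \emph{cycle rank} of a connected multigraph $(V,E)$ is $|E|-|V|+1$.

\begin{definition}
A \emph{chord} is a segment $[a,p]$ from a vertex $a$ to a boundary point $p$ whose relative interior lies in the interior of $\pol$. It is a \emph{diagonal} if $p$ is a vertex. Otherwise $p$ is its \emph{free end}. A \emph{fan} is a maximal family of chords $[a,p]$ in which $a$ is fixed and $p$ ranges over an open interval of one edge. A point of $\pol$ is \emph{generic} if it lies on no line through two vertices.
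\end{definition}

We use the standard description of $\Vis(w)$ for generic $w$. It is a simple polygon bounded by pieces of edges and by \emph{windows}. A window is a chord that continues a line of sight beyond a reflex vertex, and it has a free end. As $w$ moves in an open cell of the arrangement of lines through two vertices, it sees the same vertices, and each window stays in its fan.

\begin{lemma}\label{lem:generic}
\begin{enumerate}
\item Every witness set can be perturbed into a witness set of generic points.
\item If two generic points see a common vertex, the interiors of their visibility regions intersect.
\end{enumerate}
\end{lemma}
\begin{proof}
The triples $(w,w',q)$ in which $q$ sees both $w$ and $w'$ form a compact set. Hence $\Vis(w)\cap\Vis(w')=\emptyset$ is an open condition, which gives (1). Near a visible vertex, a generic point sees either the whole interior angle or a sector of angle greater than $\pi$. Any two such sectors overlap, which gives (2).
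\end{proof}

\begin{fact}[\cite{BPR}]\label{fact:bpr}
Let $S\subseteq\R^v$ be defined by a Boolean formula of length $s\ge2$ in polynomial inequalities of bounded degree with $b$-bit integer coefficients.
\begin{enumerate}
\item One can decide whether $S=\emptyset$ in $s^{O(v)}b^{O(1)}$ time.
\item The projection of $S$ to one coordinate can be defined by inequalities in integer polynomials whose coefficients have $b\,2^{O(v)}$ bits.
\end{enumerate}
\end{fact}

\begin{fact}[\cite{IPZ}]\label{fact:eth}
Under ETH there is $c_0>0$ such that neither \textsc{3-Sat} with $v$ variables nor \textsc{Subset Sum} with $v$ numbers of $O(v)$ bits can be solved in $O(2^{c_0v})$ time.
\end{fact}

The statement for \textsc{Subset Sum} combines the sparsification lemma with the textbook reduction from \textsc{3-Sat}.

\begin{fact}[\cite{AAM}]\label{fact:inv}
It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with all variables in $[1/2,2]$.
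\end{fact}

\section{Witness Assemblies}\label{sec:tiles}

Give each edge the affine coordinate that runs from $0$ to $1$ in its direction, and fix one edge $e_0$.

\begin{definition}
A \emph{tile} is one of the following:
\begin{itemize}
\item a region $\Vis(w)$ with $w$ generic, called a \emph{witness tile};
\item a triangle in $\pol$ with at least two corners at vertices of $\pol$, each of whose sides is a chord or lies in an edge.
\end{itemize}
A tile is \emph{marked} if it contains an initial piece of $e_0$. The chords that bound a tile are its \emph{doors}, and they are directed counterclockwise around the tile. The \emph{colour} of a door is its diagonal or fan, together with its direction. Reversing the direction turns a colour $c$ into the \emph{opposite} colour $\bar c$.

The \emph{value} of a door whose free end has coordinate $x$ is $x$ if the door leaves the free end, and $-x$ if it enters it. A diagonal has value $-1$.
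\end{definition}

Consider doors $p\to a$ and $a\to p'$ in one fan. Their values have negative sum exactly when $p$ precedes $p'$ on the edge. In that case the triangle $app'$ lies in $\pol$ and is oriented counterclockwise. We call it the \emph{sliver} between the two doors.

\begin{observation}\label{obs:types}
The tiles fall into $n^{O(1)}$ \emph{types}, computable in polynomial time. The tiles of one type are parametrized by the points $u$ of a bounded open convex polygon. They have the same door colours and are all marked or all unmarked. The value $\varphi_s(u)$ of a door $s$ is a ratio of affine functions whose denominator does not vanish on this polygon. All coefficients have $O(N)$ bits.
\end{observation}

Indeed, a type of witness tiles is a cell of the arrangement from Section~\ref{sec:prelim}, and the free end of a window is a central projection of $u=w$. A type of triangles is a single triangle, or a family $abp$ with $p$ in an open interval of an edge. For triangles we pad $u$ with dummy coordinates.

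\begin{definition}
An \emph{assembly} is a list of at most $4n$ tiles, which may overlap, together with a matching on some of their doors. Matched doors must have opposite colours and values of negative sum, and the multigraph that the matching defines on the tiles must be connected. The assembly is \emph{closed} if all doors are matched. Its \emph{label} is the vector that counts its tiles, its witness tiles and its marked tiles.
\end{definition}

\begin{lemma}\label{lem:assembly}
A closed assembly with $K$ witness tiles and exactly one marked tile yields a witness set of size $K$. Conversely, if $\pol$ has a witness set of size $K$, then there is such an assembly of cycle rank $h$.
\end{lemma}
\begin{proof}
Take such an assembly and add the sliver between every matched pair of doors with free ends. In the sum of the directed boundaries of all tiles and slivers, the chords cancel. So the number of tiles and slivers covering a point is the same almost everywhere in the connected interior of $\pol$. Next to an initial piece of $e_0$ this number is $1$, because no sliver contains such a piece. Hence the tiles and slivers have disjoint interiors.

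Let $T$ be a witness tile. Together with its slivers, $T$ covers a neighbourhood in $\pol$ of each of its points, except possibly the vertices of $\pol$. Another witness tile can therefore meet $T$ only in a vertex, and Lemma~\ref{lem:generic}(2) excludes this.

Conversely, take a witness set of generic points. Each vertex is seen by at most one witness, so there are at most $n$ witnesses and at most $n$ windows, and the windows are disjoint. In the unseen part of $\pol$, insert a maximal set of non-crossing chords whose ends are vertices or free ends of windows.

Every unseen face is now a triangle. By maximality, a triangulation of the face adds no segment at a vertex of $\pol$, so its angles at such vertices are less than $\pi$. Its angles at free ends are also less than $\pi$. The face is thus convex. It has a corner at a vertex of $\pol$, and if it had four or more corners we could add a chord there.

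There are at most $2n+2h-2\le3n$ of these triangles. All faces, seen or unseen, are disks, so their adjacency graph is connected and has cycle rank $h$. A triangle with two corners at free ends is a sliver. Discard the slivers, and match two doors if they coincide or are separated only by slivers. This suppresses nodes of degree two and preserves the cycle rank. Exactly one tile is marked.

It remains to make the inequalities strict. At a free end $z$, let $T_1,\dots,T_r$ be the faces around $z$, starting with the one that contains the part of the edge just before $z$. Exactly one of them, $T_j$, is a witness tile. In each triangular tile $T_i$, move the corner $z$ by $(i-j)\epsilon$ along the edge. Such a tile has only one corner at a free end, so these moves do not interfere. For small $\epsilon>0$ the colours are unchanged and all matched pairs have negative sum.
\end{proof}

\section{The Dynamic Programming}\label{sec:dp}

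We repeatedly minimize a door value over the part of a type that is cut out by some strict linear inequalities. Pass to homogeneous coordinates, scaled so that the denominator of the door value equals $1$. The problem then becomes a linear program in a plane, which gives the following.

\begin{observation}\label{obs:lp}
If the feasible set is non-empty, the infimum is a ratio of two $3\times3$ determinants. Their rows are two of the constraints together with the numerator, respectively the denominator, of the door value. Feasibility and the choice of the two constraints are determined by the signs of the minors of the coefficient matrix.
\end{observation}

\begin{definition}
A \emph{cap} is an assembly that is a tree and has exactly one unmatched door. Let $\theta(c,\lambda)$ be the infimum of the value of this door over all caps with label $\lambda$ in which it has colour $c$. If there is no such cap, $\theta(c,\lambda)=\infty$.
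\end{definition}

A cap with label $\lambda$ can be attached to a door $s$ of colour $c$ exactly when
\begin{equation}\label{eq:attach}
\varphi_s(u)+\theta(\bar c,\lambda)<0 .
\end{equation}
Within a type this is a strict linear inequality in $u$. The boundary lines of these inequalities divide the type into $n^{O(1)}$ open \emph{cells}. All conditions on an assembly are open, so we may assume that every tile has its parameter in a cell.

\begin{lemma}\label{lem:caps}
All numbers $\theta(c,\lambda)$ can be computed in $N^{O(1)}$ time.
\end{lemma}
\begin{proof}
Proceed by increasing number of tiles. A cap consists of a root tile, which has the unmatched door, and of smaller caps attached to its other doors. For each type, form the cells given by the entries computed so far. In each cell, the labels that can be attached to each door are known, and a knapsack computation finds all their possible sums. Then $\theta(c,\lambda)$ is the least infimum of the value of a door of colour $c$, over the cells in which the other doors can complete the label $\lambda$.

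Once the labels of the attached caps are fixed, each of them contributes one constraint~\eqref{eq:attach}. By Observation~\ref{obs:lp}, the bit length of a finite entry is at most $O(N)$ plus the bit lengths of the entries of two attached caps. These caps have no tiles in common. By induction, an entry for $t$ tiles has $O(tN)$ bits.
\end{proof}

\begin{definition}
A \emph{block} consists of a type, one of its cells, a set of \emph{open} doors, and a label that is attained by the tile together with caps attached to all its other doors. A \emph{chain} is a sequence of blocks, each with two open doors called its entrance and exit, in which each exit and the next entrance have opposite colours. The label of a chain is the sum of the labels of its blocks.
\end{definition}

There are $n^{O(j+1)}$ blocks with $j$ open doors, and they can be listed by the same knapsack computation. For a block with cell $C$, entrance $s$ and exit $s'$, put
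\[
f(x)=\inf\{\varphi_{s'}(u): u\in C,\ \varphi_s(u)+x<0\},\qquad f(\infty)=\infty .
\]
This function is non-decreasing and right-continuous. The function of a chain is the composition of the functions of its blocks. Let $\Phi[c,c',\lambda]$ be the pointwise minimum over all chains with first entrance colour $c$, last exit colour $c'$ and label $\lambda$. Take doors of colours $\bar c,\bar c'$ with values $x,x'$. By monotonicity and right-continuity, they can be joined by the tiles of a chain with label $\lambda$ exactly when
\begin{equation}\label{eq:chain}
\Phi[c,c',\lambda](x)+x'<0 .
\end{equation}

\begin{lemma}\label{lem:chains}
For each function $\Phi[c,c',\lambda]$, the real line splits into $n^{O(\log n)}$ intervals, called \emph{pieces}, on each of which the function is $\infty$ or a ratio of two affine functions. The coefficients are rational, the breakpoints are algebraic of degree at most two, and both have $N^{O(1)}$ bits. All pieces can be computed in $n^{O(\log n)}N^{O(1)}$ time.
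\end{lemma}
\begin{proof}
Let $\Phi_j$ be the minimum over chains of at most $2^j$ blocks. For a single block, the determinants and minors in Observation~\ref{obs:lp} are affine in $x$, so its function has $n^{O(1)}$ pieces. Two different ratios of affine functions agree in at most two points. Hence the minimum of $r$ functions with $p$ pieces each has $O(r^3p)$ pieces, and $\Phi_0$ has $n^{O(1)}$ pieces.

Next, $\Phi_{j+1}[c,c',\lambda]$ is the minimum of $\Phi_j[c,c',\lambda]$ and of the $n^{O(1)}$ functions
\[
\Phi_j[\bar d,c',\lambda-\lambda']\circ\Phi_j[c,d,\lambda'].
\]
The preimage of an interval under a monotone function is an interval. So composing two functions with $p$ pieces gives only $O(p)$ pieces. Each step therefore multiplies the number of pieces by $n^{O(1)}$ and the bit lengths by a constant. A new breakpoint is a root of a quadratic equation, or the preimage of an old breakpoint under a rational M\"obius map. After $\lceil\log_2 4n\rceil$ steps we reach $\Phi$.
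\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We search for the assemblies of Lemma~\ref{lem:assembly}. If $h=0$, such an assembly is a tree. It is then described by a block without open doors, and Lemma~\ref{lem:caps} suffices.

Let $h\ge1$. Repeatedly removing leaves from the assembly leaves a core in which every degree is at least two, and the removed parts are caps. Call a node of the core a \emph{branch node} if its degree is at least three. If the core is a cycle, declare one of its nodes a branch node. There are at most $2h$ branch nodes, joined by at most $3h$ paths, and each path is a direct match or a chain.

Enumerate the blocks of the branch nodes and the pairing of their open doors. For each pair, choose either a direct match, or a label and one piece of the corresponding function $\Phi$. There are $n^{O(h\log n)}$ choices. Keep those whose total label has at most $4n$ tiles and exactly one marked tile.

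For each choice we must decide whether the parameters of the branch nodes can be placed in their cells so that the direct matches are valid, the arguments of the functions $\Phi$ lie in the chosen pieces, and~\eqref{eq:chain} holds. This is a system of $n^{O(1)}$ conditions of bounded degree in at most $4h$ variables. Fact~\ref{fact:bpr}(1) decides it in $n^{O(h)}N^{O(1)}$ time. By Lemma~\ref{lem:assembly}, the largest number of witness tiles in a feasible choice is $\mws(\pol)$.
\end{proof}

\section{From Networks to Polygons}\label{sec:net}

Write $m_c(x)=x/(1-cx)$ and $m=m_1$. Then $m^{-1}=m_{-1}$ and
\begin{equation}\label{eq:moebius}
m_c\circ m_{c'}=m_{c+c'},\qquad m_c(\lambda x)=\lambda\,m_{c\lambda}(x).
\end{equation}
Let $\mathcal F$ consist of the five maps $x$, $2x$, $x/2$, $m(x)$ and $m^{-1}(x)$. The small rational constant $\delta_0>0$ below is fixed in the proof of Lemma~\ref{lem:net}.

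\begin{definition}
A \emph{ladder} with $M$ layers has states $(i,z)$ for $0\le z\le i\le M$. Its layer $i$ consists of the \emph{steps} from $(i-1,z)$ to $(i,z')$ with $z'\in\{z,z+1\}$. Each step $e$ carries an increasing rational affine map $g_e$ with $|g_e(x)-x|\le\delta_0/M$ for $|x|\le1$. The \emph{function} $F$ of the ladder is the pointwise minimum, over all paths from $(0,0)$ through all layers, of the composition of the maps on the path.
\end{definition}

\begin{definition}
A \emph{network} is a connected planar directed multigraph. Its nodes have \emph{in-ports} and \emph{out-ports}. Each arc leads from an out-port to an in-port and carries a map $f\in\mathcal F$, which is the identity unless stated otherwise. Each port is used by at most one arc. A \emph{solution} gives every port a real value so that $y>f(x)$ for every arc from a port of value $x$ to a port of value $y$, and so that the following hold.
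\begin{itemize}
\item A \emph{copy node} has three ports, not all of the same direction, and their values are equal.
\item A \emph{mean node} has two ports of one direction and one of the other. The value of the latter is the mean of the other two values.
\item A \emph{constant node} has one port, with a prescribed rational value in $[-\delta_0,\delta_0]$.
\item A \emph{ladder node} has an in-port of some value $x$ and an out-port of value $F(x)$, where $F$ is the function of a given ladder.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:net}
From a network of cycle rank $h$ one can compute in polynomial time a polygon $\pol$ with $h$ holes and an integer $K$ with the following properties.
\begin{enumerate}
\item If the network has a solution with all values in $[-\delta_0,\delta_0]$, then $\mws(\pol)\ge K$.
\item If $\mws(\pol)\ge K$, then the network has a solution with all values in $[-\frac1{10},\frac1{10}]$.
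\end{enumerate}
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.33,line join=round]
\begin{scope}
\fill[orange!35] (3.6,4.4)--(1,2)--(-2,0)--(0,0)--(0,-2)--(2,1)--(4.4,3.6)--cycle;
\fill[teal!30] (-5,2.4)--(-4.8,2)--(-6.7,0)--(-2.3,0)--(-4.2,2)--(-4,2.4)--cycle;
\draw[very thick] (-7,0)--(0,0)--(0,-3);
\draw (-7,2)--(-4.8,2)--(-5,2.4)--(-4,2.4)--(-4.2,2)--(1,2)--(3.6,4.4)--(4.4,3.6)--(2,1)--(2,-3);
\fill (4,4) circle (5pt);
\end{scope}
\begin{scope}[shift={(14,-2)}]
\fill[orange!35] (-4.4,3.6)--(-3,2)--(-2,0)--(0,0)--(0,2)--(-2,3)--(-3.6,4.4)--cycle;
\draw[very thick] (-7,0)--(0,0)--(0,6);
\draw (-7,2)--(-3,2)--(-4.4,3.6)--(-3.6,4.4)--(-2,3)--(-2,6);
\fill (-4,4) circle (5pt);
\end{scope}
\begin{scope}[shift={(26,-2)}]
\fill[orange!35] (-0.6,8)--(-6,2)--(-8,0)--(-5.33,0)--(-4,2)--(0,7.22)--(4,2)--(5.33,0)--(8,0)--(6,2)--(0.6,8)--cycle;
\draw[very thick] (-9,0)--(-3,0)--(-3,-1.5) (3,-1.5)--(3,0)--(9,0);
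\draw (-9,2)--(-6,2)--(-0.6,8)--(0.6,8)--(6,2)--(9,2);
\draw (-1,-1.5)--(-1,2)--(-4,2)--(0,7.22)--(4,2)--(1,2)--(1,-1.5);
\fill (0,8) circle (5pt);
\node[below] at (-8,0) {\small 1};
\node[below] at (-5.33,0) {\small 2};
\node[below] at (5.33,0) {\small 3};
\node[below] at (8,0) {\small 4};
\end{scope}
\end{tikzpicture}
\caption{From left to right: a straight lamp followed by a right turn, a left turn, and a junction. Floors are thick. The straight lamp and the junction are not to scale.}
\label{fig:lamps}
\end{figure}

\begin{proof}
We use absolute constants $0<\delta_0\ll\delta\ll1$, chosen at the end. Constants in $O(\cdot)$ depend on neither. Figure~\ref{fig:lamps} shows the gadgets.

\paragraph*{Corridors and lamps.}
The polygon consists of directed axis-parallel \emph{corridors} of width $2$ and of niches attached to them. The right wall of a corridor is its \emph{floor} and the left wall is its \emph{ceiling}.

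A \emph{lamp} is given by a segment of the ceiling, its \emph{mouth}, and a segment behind the ceiling, its \emph{rail}. Their convex hull, the \emph{niche}, is added to the polygon. A point of the rail sees through the mouth a \emph{beam}, which \emph{lights} an interval of the floor. Each end of this interval has a \emph{nominal} position. Its \emph{displacement} is measured from there in the direction of the corridor. The \emph{map} of the lamp sends the displacement of the start of the interval to that of its end. Except at junctions, rails are so short that all displacements lie in $[-\delta,\delta]$.

Every point $p$ of a niche lies in the triangle spanned by the mouth and some rail point $w$. If $[w,q]$ crosses the mouth, then so does $[p,q]$. In all lamps below, $q$ and the mouth lie in a common convex part of the corridor. Therefore
\begin{equation}\label{eq:dom}
\text{every point of a niche sees the whole beam of some point of its rail.}
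\end{equation}

\paragraph*{Straight lamps.}
Let the floor be $y=0$ and the ceiling $y=2$. A point $w=(X,Y)$ with $Y>2$ projects the ceiling point $(t,2)$ to the floor position
\begin{equation}\label{eq:proj}
\pi_w(t)=\frac{Y}{Y-2}\,t-\frac{2X}{Y-2}.
\end{equation}
For the mouth $[t,t+\omega]$, the map $w\mapsto(l,r)=(\pi_w(t),\pi_w(t+\omega))$ is a projective bijection from $\{Y>2\}$ onto $\{r-l>\omega\}$. It preserves segments. So any affine map, on any nominal interval longer than $\omega+2\delta$, is realized exactly by a suitable rail. Since $Y-2=2\omega/(r-l-\omega)$, the niche shrinks to a point as $\omega\to0$. An inverse polynomial $\omega$ will keep these niches away from everything else.

\paragraph*{Turns.}
Let the corridor head east, with its floor turning at the origin. In both kinds of turn, the nominal interval extends for $2$ units on either side of the floor corner.

At a right turn, cut off the ceiling corner by the mouth from $(1,2)$ to $(2,1)$. The rail consists of the points $(4+u,4-u)$ with $|u|$ small. The displacements are $-5u/(2-u)$ and $-5u/(2+u)$, so the map is $m_{2/5}$.

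At a left turn, add the triangle $(-3,2),(-2,2),(-2,3)$ to the corridor, and take the mouth from $(-3,2)$ to $(-2,3)$. The rail consists of the points $(-4+u,4+u)$ with $|u|$ small. The displacements are $-3u/(2+u)$ and $-3u/(2-u)$, so the map is $m_{-2/3}$.

\paragraph*{Nodes.}
An in-port is the start of a lit interval, and an out-port is the end of one. A constant node is a straight lamp in a dead end, whose rail is the single point that gives the prescribed displacement.

Copy and mean nodes are \emph{junctions}. Take two eastbound corridors, both with floor on $y=0$ and ceiling on $y=2$, and the mouths $[-300,-100]$ and $[100,300]$. Where they have to continue, the first corridor turns south at $x=-50$ and the second arrives from the south at $x=50$. The two niches share a horizontal rail of length $2$. Let $o=(0,202)$. The midpoint of the rail is $o$ for a copy node and $o+(0,\delta)$ for a mean node. The nominal intervals are those lit by $o$.

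Number the four ends of these intervals from left to right, so that $1,3$ are in-ports and $2,4$ are out-ports. By~\eqref{eq:proj}, the displacements $\xi_1,\dots,\xi_4$ of a point $w$ form an arithmetic progression. Every small progression arises from a unique $w$ near $o$. The progression is constant if $w$ is level with $o$, and increasing if $w$ is lower. A mean node uses the ports $1,2,3$ or $2,3,4$. A copy node uses the ports $1,2,4$ or $1,3,4$.

A ladder node is a straight corridor with ports at $0$ and $3M^2$. Put $b(i,z)=3Mi-z$ for $i<M$ and $b(M,z)=3M^2$. A step $e$ from $(i-1,z)$ to $(i,z')$ gets a straight lamp that lights the intervals
\[
[\,b(i-1,z)+x,\ b(i,z')+g_e(x)\,],\qquad |x|\le\delta/2 .
\]
The mouths are placed at distinct integer positions in $(0,3M^2)$, in increasing order of $z+z'$. Ties are broken by increasing $i$ if $z+z'$ is even, and by decreasing $i$ if it is odd. Let $e$ end in $(i,z_1)$ and let $e'$ start in $(i,z_2)$. This order has two properties:
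\begin{equation}\label{eq:order}
z_2=z_1\ \Rightarrow\ e\text{ comes before }e',\qquad\quad z_2<z_1\ \Rightarrow\ e'\text{ comes before }e .
\end{equation}
Indeed, the key $z+z'$ is $2z_1-1$ or $2z_1$ for $e$, and $2z_2$ or $2z_2+1$ for $e'$. A tie is even in the first case and odd in the second.

\paragraph*{Arcs.}
Subdivide loops and parallel arcs, and take a planar orthogonal grid drawing with $O(1)$ bends per edge~\cite{TT}. Magnify it by a polynomial factor and insert the node gadgets. Another $O(1)$ bends lead each arc to its ports. The cyclic order at a node is no obstacle, because two of any three ports are interchangeable. Add a detour to every arc, so that it has both a left and a right turn, and build a corridor along it. Every unused port, including the fourth port of a junction, gets a straight dead end.

We arrange that each port and each turn is adjacent to a straight unlit \emph{stretch} of floor of length at least $30$. Split every stretch into three equal nominal intervals. Light each of them by a straight lamp whose mouth is above its midpoint. Dead ends are closed one unit beyond the last interval. The outer two lamps of a stretch have the identity map. The middle one has a map $x\mapsto\lambda x$ with $\lambda>0$, and $\lambda=1$ in a dead end.

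Suppose that an arc has turns with maps $m_{c_1},\dots,m_{c_r}$ and stretches with factors $\lambda_0,\dots,\lambda_r$. By~\eqref{eq:moebius}, its lamps compose to
\[
\lambda_0\cdots\lambda_r\cdot m_C(x),\qquad C=\sum_{i=1}^r c_i\lambda_0\cdots\lambda_{i-1}.
\]
The partial products can be arbitrary positive rationals, and the $c_i$ take both signs. We can thus make the composition equal to the map $f\in\mathcal F$ of the arc. As $r=O(1)$, the factors come from a fixed finite set.

This completes $\pol$. It has polynomial size and is homotopy equivalent to the network, so it has $h$ holes.

\paragraph*{Markers.}
We choose one \emph{marker} point for each ladder layer, each junction and each remaining lamp, and let $K$ be their number. The marker is
\begin{itemize}
\item the floor point $3M(i-1)+M$ for layer $i$ of a ladder;
\item the midpoint of the rail for a junction;
\item the floor corner for a turn;
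\item the floor point one unit before the nominal end for any other lamp.
\end{itemize}
By~\eqref{eq:dom} and the convexity of niches, every point of a niche sees the associated marker.

Every point of a corridor sees at least two markers. To see this, note that each maximal straight part of a corridor is convex and contains a stretch. The triangle added at a left turn lies in the triangle $(-5,0),(0,0),(0,5)$, which is inside $\pol$ and contains the markers $(-3,0)$ and $(0,0)$.

\paragraph*{Proof of (2).}
In a witness set of size $K$, every witness sees exactly one marker. So no witness is in a corridor, and each ladder layer, junction and remaining lamp holds exactly one witness. For each witness outside the junctions, consider the beam given by~\eqref{eq:dom}. These beams are disjoint.

Let $w$ be the witness of a junction, say in the left niche. It sees the middle of the left nominal interval, and it sees no point of the two neighbouring lit intervals. Hence $\xi_1>-\delta$ and $\xi_2<\delta$. As $w$ is not above the rail, $\xi_2-\xi_1\ge-O(\delta)$. So all $\xi_i$ are $O(\delta)$, and $w$ is within $O(\delta)$ of $o$. Both niches are trapezoids with the rail as their top side, so for small $\delta$ the point $w$ lies in both. It therefore lights both intervals, with displacements $\xi_1,\dots,\xi_4$. At a mean node these satisfy the required equation. At a copy node $\xi_1\le\dots\le\xi_4$, so some number is at least the displacements of its in-ports and at most those of its out-ports. We give this value to all three ports.

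In a ladder, let the steps chosen in consecutive layers end in $(i,z_1)$ and start in $(i,z_2)$. Their lit intervals are disjoint and ordered like the markers, which gives $z_2\le z_1$. If $z_2<z_1$, then by~\eqref{eq:order} the mouths are in the opposite order, and the beams cross. So the chosen steps form a path. If $x$ is the displacement at the in-port, the displacement at the out-port is at least $F(x)$. We give the ports the values $x$ and $F(x)$.

All other ports get their displacements as values. Along an arc, each lit interval ends before the next one starts. For small $\delta$ all maps are increasing on the relevant range, so the displacements $x,y$ at the two ports satisfy $y>f(x)$. We have only raised values at in-ports and lowered them at out-ports, which preserves these inequalities. All values are $O(\delta)$. We fix $\delta$ so small that the above holds and they lie in $[-\frac1{10},\frac1{10}]$.

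\paragraph*{Proof of (1).}
Put the witness of each junction at the point whose displacements are the given port values. For a copy node this point is on the rail. For a mean node it is within $O(\delta_0)$ of $o$, and hence in both niches if $\delta_0\ll\delta$. In each ladder, use a path that attains the minimum for the value of the in-port, and start with that displacement.

Along ladders, arcs and dead ends, place the witnesses on their rails so that consecutive lit intervals are separated by very small gaps. This is possible because the arc inequalities are strict. All displacements are $O(\delta_0)$, so the rails are long enough once $\delta_0$ is fixed small enough.

Each witness sees only its own niches and beams, and each beam cuts across its corridor. Consecutive beams are in the same strict order on the ceiling and on the floor; within ladders this is~\eqref{eq:order}. So the $K$ visibility regions are disjoint.
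\end{proof}

\section{Lower Bound for a Fixed Number of Holes}\label{sec:eth}

Let $k\ge1$ and $D=2^k$. A \emph{score} is a function $\Pi\colon\{0,\dots,D-1\}^k\to\mathbb Z$ given as a sum of \emph{terms}, each of which is a table depending on at most three coordinates. The next lemma says that a ladder of size $2^{O(k)}$ can evaluate a score on $k^2$ bits stored in one real number.

\begin{lemma}\label{lem:ladder}
Given a list of scores and a rational $0<\tau\le\delta_0$, one can compute a ladder for each score $\Pi$, with function $F_\Pi$, in time polynomial in $2^k$ and the input length, such that the following holds. There are a number $0<\eta\le\tau$, numbers $X(y)\in[-\tau,\tau]$ and a map $x\mapsto y(x)$, common to all the scores, with
\begin{enumerate}
\item $F_\Pi(m(x))-x\le\eta\,(\Pi(y)+\tau)$ for $x=X(y)$ and every $y\in\{0,\dots,D-1\}^k$;
\item $F_\Pi(m(x))-x\ge\eta\,(\Pi(y(x))-\tau)$ for all $|x|\le\frac1{10}$;
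\item $|F_\Pi(x)-x|\le\tau$ for all $|x|\le\frac12$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Step 1: the word.}
Let $W_0$ be the empty word and $W_j=W_{j-1}\,j\,W_{j-1}$. We form a concatenation $W$ of such words, starting with $W_k$. The word $W_j$ contains the letter $j$ once and no larger letter. So by appending fewer than $D^3$ copies of each of $W_k,\dots,W_1$, in this order, we can give the numbers of occurrences of the letters any residues modulo $D^3$. We do this once for every term of every score. The letters that index its coordinates get the residues $1,D,D^2$, as many as needed, and all other letters get $0$. The position reached is the \emph{checkpoint} of the term.

Let $T$ be the length of $W$, which is polynomial in $2^k$ and the input length. Let $\ell(t)$ be the letter at position $t$. For a sequence $d\in\{0,\dots,D-1\}^T$ put $z_t=d_1+\dots+d_t$. Call $d$ \emph{$j$-consistent} if, for each $i\le j$, all positions with letter $i$ carry the same value, denoted by $y_i$. If $d$ is $k$-consistent, then at the checkpoint $t$ of a term, $z_t\bmod D^3$ determines the coordinates of $y$ on which the term depends.

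\medskip\noindent\emph{Step 2: products of digits.}
A \emph{local form} is a rational linear combination of the squares $d_t^2$ and $z_t^2$. For instance, $d_tz_t=\frac12(z_t^2-z_{t-1}^2+d_t^2)$ is local. We claim that for every position $t$ and every $j<\ell(t)$ there is a local form $L_{j,t}$ that equals $y_jd_t$ on all $j$-consistent sequences, and in which $d_s^2$ occurs only if $\ell(s)\le j$.

Around position $t$ the word reads $j\,W_{j-1}\,\ell(t)\,W_{j-1}\,j$. Let $s<t<s'$ be the positions of these two letters $j$, and let $I$ be the set of positions strictly between them, other than $t$. On a $j$-consistent sequence,
\[
d_{s'}z_{s'}-d_sz_s=y_j(z_{s'}-z_s)=y_jd_t+d_s^2+\sum_{r\in I}y_{\ell(r)}d_s .
\]
All letters in $I$ are smaller than $j$. By induction on $j$ we can therefore take
\[
L_{j,t}=d_{s'}z_{s'}-d_sz_s-d_s^2-\sum_{r\in I}L_{\ell(r),s}.
\]
The coefficients have $O(k^2)$ bits. Let $\Lambda\ge D$ be an integer of polynomial bit length that bounds the absolute values of all coefficients and all values of these forms.

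\medskip\noindent\emph{Step 3: forcing consistency.}
Put $\nu=1/(8kT\Lambda(1+D+k))$ and $Y(y)=\sum_j\nu^jy_j$. For a real number $\xi$, define
\[
S(d,\xi)=\xi^2+\sum_{i=1}^kS_i,\qquad
S_i=\avg_{t:\,\ell(t)=i}\Bigl(\nu^{2i}d_t^2-2\nu^i\xi d_t+2\nu^i\sum_{j<i}\nu^jL_{j,t}\Bigr).
\]
We show that
\begin{equation}\label{eq:S}
S(d,\xi)=(\xi-Y(y))^2\ \text{ if $d$ is $k$-consistent},\qquad S(d,\xi)\ge\frac{\nu^{2k}}{4T}\ \text{ otherwise.}
\end{equation}
Suppose that $d$ is $(i-1)$-consistent, and put $\xi'=\xi-\sum_{j<i}\nu^jy_j$. By Step 2, $S_i$ is the average of $(\xi'-\nu^id_t)^2-\xi'^2$. The analogous formulas hold for the smaller indices, so the sum telescopes:
\[
\xi^2+S_1+\dots+S_i=\avg_{t:\,\ell(t)=i}(\xi'-\nu^id_t)^2=:\nu^{2i}u^2,\qquad u\ge0 .
\]
For $i=k$ this gives the first half of~\eqref{eq:S}.

Now suppose that $d$ is $(i-1)$-consistent but not $i$-consistent. Two of the $d_t$ in the average differ by at least $1$, so $u^2\ge1/(2T)$. Also $|\xi'|\le(u+D)\nu^i$. For $i'>i$, the terms of $S_{i'}$ with $j<i$ combine with $-2\nu^{i'}\xi d_t$ to give $-2\nu^{i'}\xi'd_t$. Hence
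\[
S_{i'}\ge-2\Lambda\nu^{i+1}(|\xi'|+k\nu^i).
\]
Since $u+D+k\le2T(1+D+k)u^2$, the choice of $\nu$ yields
\[
S(d,\xi)\ge\nu^{2i}\bigl(u^2-2k\Lambda\nu(u+D+k)\bigr)\ge\nu^{2i}u^2/2\ge\nu^{2k}/(4T).
\]

\medskip\noindent\emph{Step 4: costs on a grid.}
Write $S=\xi^2+\sum_t(\alpha_td_t^2+\beta_tz_t^2+\gamma_t\xi d_t)$. If $\ell(t)=i$, then by Step 2 the forms $L$ contribute to $\alpha_t$ only with factors $\nu^{i'+j}$, where $i'>j\ge i$. So $\alpha_t\ge\nu^{2i}(1/T-2k^2\Lambda\nu)>0$.

Take $M=T(D-1)$ layers, grouped into $T$ rounds of $D-1$ layers. For a path, let $d_t$ be the number of its steps in round $t$ that increase $z$. Then the path has $z=z_t$ at the end of round $t$.

Fix a score $\Pi$. Let $H\ge1$ bound, for every score on the list, the sum of the largest absolute values of its terms, and put $\kappa=\nu^{2k}/(8TH)$. Give each step $e$ a cost $a_e+b_e\xi$ by adding up the following contributions.
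\begin{itemize}
\item An increasing step in the $r$-th layer of round $t$ costs $\alpha_t(2r-1)+\gamma_t\xi$.
\item A step that ends round $t$ with second coordinate $z$ costs $\beta_tz^2$.
\item If $t$ is the checkpoint of a term of $\Pi$, such a step also costs $\kappa$ times that term, evaluated on the base-$D$ digits of $z\bmod D^3$.
\end{itemize}
Let $Q_p(\xi)$ be $\xi^2$ plus the cost of the path $p$. Since $\alpha_t>0$, the first two contributions and $\xi^2$ add up to at least $S(d,\xi)$. Equality holds if the increasing steps come first in every round. So for every $y$, some path has $Q_p(Y(y))=\kappa\Pi(y)$.

The numbers $Y(y)$ are at least $\nu^k$ apart. Given $\xi$, let $Y(y^*)$ be a nearest one. Then every path satisfies
\begin{equation}\label{eq:Q}
Q_p(\xi)\ge\kappa\Pi(y^*).
\end{equation}
This is clear if $d$ is $k$-consistent with digits $y^*$. Otherwise~\eqref{eq:S} gives $S(d,\xi)\ge2\kappa H$, and the third contribution is at least $-\kappa H$.

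\medskip\noindent\emph{Step 5: from costs to maps.}
Let $R\ge1$ bound $\sum_e(|a_e|+|b_e|)$ for all scores. For a small rational $\epsilon>0$, put
\[
g_e(x)=(1+\epsilon b_e)x+\epsilon^2a_e .
\]
Let $G_p$ be the composition of these maps along a path of cost $A+B\xi$. Substituting $x=\epsilon\xi$ and $m(x)=x+x^2/(1-x)$ gives
\[
\frac{G_p(m(x))-x}{\epsilon^2}=\frac{1+O(\epsilon R)}{1-x}\,\xi^2+\bigl(B+O(\epsilon R^2)\bigr)\xi+A+O(\epsilon R^2).
\]
For $|\xi|\le10R$ this equals $Q_p(\xi)+O(\epsilon R^3)$. For $|\xi|>10R$ and $|x|\le\frac1{10}$ it exceeds $1\ge\kappa H$, provided that $\epsilon R^2$ is small.

Take $\epsilon$ to be a sufficiently small constant multiple of $\kappa\tau/(MR^3)$. It has polynomial bit length, the error term is at most $\kappa\tau$, and $|g_e(x)-x|\le\tau/M$ for $|x|\le1$. So we have a ladder, and it satisfies (3). Put $\eta=\kappa\epsilon^2$ and $X(y)=\epsilon Y(y)$, and let $y(x)$ be the vector $y^*$ for $\xi=x/\epsilon$. Then (1) follows from Step 4, and (2) follows from~\eqref{eq:Q}.
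\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
\emph{One hole.}
Given a 3-CNF formula with $v$ variables, let $k=\lceil\sqrt v\,\rceil$. Encode an assignment by $k$ digits of $k$ bits each. Let $\Pi(y)$ be twice the number of violated clauses, minus one. This is a score. Apply Lemma~\ref{lem:ladder} with $\tau=\delta_0/10$. The network is a single ladder node with a loop that carries the map $m$.

If $y$ satisfies the formula, then $F_\Pi(m(X(y)))<X(y)$. Giving the in-port a value slightly above $m(X(y))$ yields a solution in $[-\delta_0,\delta_0]$. Conversely, take a solution in $[-\frac1{10},\frac1{10}]$. The value $x$ of its out-port satisfies $F_\Pi(m(x))<x$. Then $\Pi(y(x))<\tau$, so $y(x)$ satisfies the formula. By Lemma~\ref{lem:net} we obtain an equivalent instance of \textsc{Witness Set} with one hole.

\medskip\noindent\emph{More holes.}
For $h\ge2$ let $r=\lfloor(h+1)/3\rfloor$. Take a \textsc{Subset Sum} instance with $v$ numbers and target $\sigma$. Split the numbers into $r$ groups of at most $k^2$, where $k=\lceil\sqrt{v/r}\,\rceil$. Let $s_i(y)$ be the sum of the numbers of group $i$ that are selected by the bits of $y$. Define the scores
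\[
\Pi_1^\pm=\pm2(s_1-\sigma)-1,\qquad \Pi_i^\pm=\pm2s_i\quad(i>1).
\]
For vectors $y^1,\dots,y^r$, the two sums $\sum_i\Pi_i^\pm(y^i)$ are odd. Both are negative exactly when the selected numbers add up to $\sigma$. Apply Lemma~\ref{lem:ladder} to all these scores with $\tau=\delta_0/(10rH)$, where $H\ge1$ bounds their absolute values. Call the ladder functions $F_i^\pm$, and consider the two inequalities
\begin{equation}\label{eq:sum}
\sum_{i=1}^r\bigl(F_i^\pm(m(x_i))-x_i\bigr)<0 .
\end{equation}
A valid selection gives the solution $x_i=X(y^i)$. A solution with all $|x_i|\le\frac1{10}$ gives the valid selection $y^i=y(x_i)$.

We express~\eqref{eq:sum} by a network. For each sign, draw a horizontal row
\[
0\to U_1^\pm\to V_1^\pm\to\dots\to U_r^\pm\to V_r^\pm\to0 .
\]
Its ends are constant nodes, each $U_i^\pm$ is a mean node with two in-ports, and each $V_i^\pm$ is a mean node with two out-ports. Between the rows put a copy node $B_i$ in the column of $V_i^\pm$ and a copy node $C_i$ in the column of $U_i^\pm$. Add the arcs $V_i^\pm\to B_i$ and $B_i\to C_i$. From $C_i$, lead an arc with map $m$ into the ladder node for $F_i^\pm$, and from there an arc into $U_i^\pm$. The network is planar and has cycle rank $3r-1\le h$.

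In a solution, let $x_i$ be the value of $C_i$, let $A_i^\pm$ be the value with which the row leaves $V_i^\pm$, and put $A_0^\pm=0$. The arcs give
\[
A_i^\pm+x_i>A_{i-1}^\pm+F_i^\pm(m(x_i)),\qquad A_r^\pm<0,
\]
which implies~\eqref{eq:sum}. Conversely, let the numbers $x_i=X(y^i)$ satisfy~\eqref{eq:sum}. Making all arcs nearly tight, except the last arc of each row, gives a solution of the network. By the choice of $\tau$, its values lie in $[-\delta_0,\delta_0]$. So Lemma~\ref{lem:net} again gives an equivalent instance.

\medskip\noindent\emph{Running time.}
Put $r=1$ if $h=1$, so that $h\le4r$ in all cases. For fixed $h$ and large $v$, the reduction takes $2^{O(k)}$ time, with an absolute constant in the exponent, and $k^2\le2v/r$. Thus $\log N=O(\sqrt v)$ and $h\log^2n=O(v)$, again with absolute constants. An algorithm as in the theorem would solve \textsc{3-Sat} or \textsc{Subset Sum} in $2^{O(cv)+o(v)}$ time. For small $c$ this contradicts Fact~\ref{fact:eth}.
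\end{proof}

\section{An Unbounded Number of Holes}\label{sec:er}

Arcs impose only strict inequalities. We simulate equations up to a doubly exponentially small error that is produced by repeated squaring, as is usual for strict systems~\cite{SS}. To preserve planarity, every arc produces its own error term.

\begin{lemma}\label{lem:soft}
For every $j\ge1$ and $f\in\mathcal F$ there is a planar gadget of size $O(j)$, called a \emph{soft arc}, that can be drawn in place of an arc from a port of value $x$ to a port of value $y$, with the following properties.
\begin{enumerate}
\item Every solution with values in $[-\frac1{10},\frac1{10}]$ has $y>f(x)-2^{-2^j}$.
\item If $|x|,|y|\le\delta_0/4$ and $y\ge f(x)$, these values extend to a solution of the gadget in $[-\delta_0,\delta_0]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the identity
\begin{equation}\label{eq:square}
\tfrac12\bigl(m(u)+m(-u)\bigr)=m(u^2).
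\end{equation}
Take copy nodes with values $e_0,\dots,e_j$ and, for $i<j$, copy nodes with values $u_i,v_i$. Impose $e_0<\delta_0/4$ and
\[
u_i<e_i,\qquad v_i<e_i,\qquad \tfrac12(u_i+v_i)<0,\qquad m(e_{i+1})<\tfrac12\bigl(m(u_i)+m(v_i)\bigr).
\]
The third condition uses a mean node with arcs from $u_i$ and $v_i$ and an arc to a constant node. The fourth uses a mean node with an arc from $e_{i+1}$ carrying $m$, and arcs to $u_i$ and $v_i$ carrying $m^{-1}$. Each stage is a $K_{2,3}$ with one pendant node. Consecutive stages are joined by a single arc, so the whole is planar.

We have $e_i<2^{-2^i}$ by induction. Assume by symmetry that $u_i\ge v_i$. If $u_i\le0$, then $e_{i+1}<0$. Otherwise $v_i<-u_i$ and~\eqref{eq:square} give $e_{i+1}<u_i^2<e_i^2$. On the other hand, all $e_i$ can be positive: take $u_i=e_i/2$, take $v_i$ slightly below $-u_i$, and take $e_{i+1}=u_i^2/2$.

Now lead an arc with map $f$ from $x$ to a new copy node. From there lead a halving arc to a mean node with two out-ports, and join these out-ports to $y$ and to $e_j$. These arcs can be satisfied exactly when $y+e_j>f(x)$. In case (2) this is possible with all values in $[-\delta_0,\delta_0]$.
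\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:er}]
A witness set has at most $n$ points, and a real RAM can check in polynomial time that their visibility regions are disjoint. By~\cite{EHM}, a problem whose real certificates can be verified in this way lies in $\ER$. For hardness, we start from a system as in Fact~\ref{fact:inv}.

\medskip\noindent\emph{Small variables.}
Call a constraint \emph{basic} if it has one of the forms
\[
x\le a,\qquad x\ge a,\qquad y\ge f(x),\qquad z\le\tfrac12(x+y),\qquad z\ge\tfrac12(x+y),
\]
with $f\in\mathcal F$ and a rational constant $|a|\le\delta_0/4$. Since $\mathcal F$ is closed under inverses, basic constraints express the corresponding equations. With auxiliary variables they express sums, negation and, by~\eqref{eq:square}, squares.

Let $\gamma=\delta_0/100$, and replace every variable $x$ by $X=\gamma x$, with $\gamma/2\le X\le2\gamma$. The equations become $X=\gamma$, $X+Y=Z$ and
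\[
\bigl(\tfrac12(X+Y)\bigr)^2=\bigl(\tfrac12(X-Y)\bigr)^2+\gamma^2 .
\]
Add one variable that is required to be at most every $X$, so that the incidence graph of variables and constraints is connected. If the original system is solvable, the new one has a solution in $[-\delta_0/4,\delta_0/4]$. If not, the new one has no solution in $[-\frac1{10},\frac1{10}]$.

\medskip\noindent\emph{Planarity.}
We remove crossings by means of addition, following~\cite{DKMR,LMM}. Draw the incidence graph. At each crossing put new variables $x,y,x',y'$ on the four half-edges in cyclic order, and a new variable $z$ in the centre. Impose
\[
z\le\tfrac12(x+y),\qquad z\ge\tfrac12(y+x'),\qquad z\le\tfrac12(x'+y'),\qquad z\ge\tfrac12(y'+x),
\]
with one constraint drawn in each quadrant. Summation shows that all four are tight, so $x=x'$ and $y=y'$. Along each old edge, equate consecutive copies of its variable by two opposite inequalities, and use the last copy in the constraint. The resulting system $\Psi$ is planar and connected, and it keeps the two properties above. Let $s$ be its size.

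\medskip\noindent\emph{A gap.}
Consider the numbers $\beta\ge0$ for which some assignment in $[-\frac1{10},\frac1{10}]$ violates each constraint of $\Psi$ by at most $\beta$. By compactness there is a least one, $\beta^*$. If $\beta^*>0$, then by Fact~\ref{fact:bpr}(2) it is a root of a non-zero integer polynomial with coefficients of $2^{O(s)}$ bits. Cauchy's bound then gives $\beta^*\ge2^{-2^{O(s)}}$.

\medskip\noindent\emph{The network.}
Replace each variable of $\Psi$ by a directed cycle of soft arcs through copy nodes, one node for each occurrence, in the cyclic order of the drawing. Each of these nodes has a third port whose direction we may choose. Realize each constraint $y\ge f(x)$ by a soft arc. Realize every other constraint by a constant node or a mean node, attached by soft arcs. The network is planar and connected.

A solution of $\Psi$ in $[-\delta_0/4,\delta_0/4]$ extends, by Lemma~\ref{lem:soft}(2), to a solution of the network in $[-\delta_0,\delta_0]$. Conversely, take a solution of the network in $[-\frac1{10},\frac1{10}]$. By Lemma~\ref{lem:soft}(1), the values on the cycle of a variable differ by at most $s\,2^{-2^j}$. The maps in $\mathcal F$ are $2$-Lipschitz on this range. Choosing one value from each cycle therefore shows that $\beta^*=O(s\,2^{-2^j})$. For a suitable $j=O(s)$ this forces $\beta^*=0$, so the original system is solvable. Lemma~\ref{lem:net} turns the network into an equivalent instance of \textsc{Witness Set} in polynomial time.
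\end{proof}

\paragraph*{AI Disclosure.}
This manuscript, including its proofs, was produced by an AI system. It has not been refereed or checked by a proof assistant.

\end{document}
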